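\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\mathbb{N}^\mathbb{N}}
\newcommand{\WKL}{\mathrm{C}_{2^\mathbb{N}}}
\newcommand{\FC}[1]{\mathrm{C}_{\sharp\leq #1}}
\newcommand{\XC}{\mathrm{XC}}
\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\Thr}{\mathrm{Th}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\nleqW}{\nleq_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\leqc}{\leq^{*}_{\mathrm{W}}}
\newcommand{\nleqc}{\nleq^{*}_{\mathrm{W}}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}

\title{Convex choice, finite choice and iterated sorting}
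\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kihara and Pauly showed that choice for sets of at most $n+1$ points and convex choice in dimension $n$ each require exactly $n$ parallel calls to the problem of sorting an infinite binary sequence. We extend this to arbitrary finite combinations of parallel and sequential calls, and prove three results. First, a finite pebble game decides Weihrauch reducibility between any two combinations of finite choice, convex choice and sorting, provided that one of them uses only sorting. Second, the game yields explicit thresholds. It shows, for instance, that no number of parallel calls to sorting solves two consecutive instances of convex choice. Third, under continuous reducibility, sorting over $n+1$ letters is the \emph{least} Borel function above convex choice in dimension $n$, and the least Baire class one function above choice for $n+1$ points. Every Borel function above choice for $k$ points sorts over $n+1$ letters iff $k\geq 2^n$.
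\end{abstract}

\section{Introduction}

The computational content of an existence theorem can often be identified with a restriction of closed choice in the Weihrauch lattice; see the survey \cite{survey}. Le Roux and Pauly \cite{lp} compared two such restrictions, namely choice $\FC{k}$ for sets of at most $k$ points and choice $\XC_n$ for convex subsets of $[0,1]^n$. Kihara and Pauly \cite{kp} aligned both with the task $\Sort_k$ of sorting an infinite sequence over $k$ letters \cite{np,bhk}. Their main theorem is that
\begin{equation}\label{eq:kp}
\FC{i+1}\leqW\XC_j\leqW\Sort_{k+1}\quad\Longleftrightarrow\quad i\leq j\leq k.
\end{equation}
As $\Sort_{k+1}$ amounts to $k$ parallel calls to $\Sort:=\Sort_2$, this determines how many parallel sorts one instance of choice needs. They also proved that the composition $\XC_1\star\XC_1$ is not reducible to any $\XC_k$.

We strengthen these results in two ways. The first is to allow any finite number of calls on both sides of a reduction, with any pattern of dependencies. Theorem \ref{theo:main} decides all such reductions in which at least one side uses only sorting. For example, for positive parameters:
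\begin{itemize}
\item $\XC_n$ is reducible to $m$ consecutive calls to $\Sort$ iff $n<2^m$. The same holds for $\FC{n+1}$ and $\Sort_{n+1}$.
\item $\FC{2}\star\XC_1\nleqW\Sort_k$ for all $k$, whereas $\XC_1\star\FC{2}\leqW\Sort_3$. Compared with $\XC_1\star\XC_1\nleqW\XC_k$, this separation has a weaker left side and a stronger right side.
\item $\XC_m\star\XC_n\leqW\Sort_{r+1}\star\Sort_{s+1}$ iff $n\lceil m/r\rceil+\lfloor m/(r+1)\rfloor\leq s$.
\end{itemize}

The second is to replace sorting in \eqref{eq:kp} by an arbitrary single-valued problem. By Theorem \ref{theo:least}, every Borel function that solves $\XC_n$ also solves $\Sort_{n+1}$, up to continuous reducibility. So the upper bound of Kihara and Pauly is optimal among all Borel functions. We prove versions of this for finite choice and for compositions, and show that the hypotheses cannot be dropped.

The positive reductions in \eqref{eq:kp} are used in our proofs, but the separations of \cite{kp} are not. Where \cite{kp} uses the recursion theorem, we use Baire category, a separation tool that goes back in this setting to \cite{bg,lp}. Our reductions guess refutable information about the answers to calls, as in \cite{bdp,np}, and organize the guesses as in a priority tree. Other games for combinations of problems are the comparison game for products of finite choice \cite{kp} and Pradic's simulation game for inequalities that hold for all problems \cite{pradic}.

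We do not classify the reductions in which \emph{both} sides contain choice principles. In particular, two further results of \cite{kp} are not subsumed here. They are $\XC_2\nleqW\XC_1\times\XC_1$, and the version of $\XC_1\star\XC_1\nleqW\XC_k$ whose first call is to all-or-unique choice.

\paragraph*{Structure of the paper} Section \ref{sec:background} collects the background, and Section \ref{sec:principles} defines the principles and their combinations. Section \ref{sec:game} states the main theorem and derives the thresholds. Its proof occupies Sections \ref{sec:reductions} to \ref{sec:separations}. Section \ref{sec:least} treats single-valued upper bounds.

\section{Background on Weihrauch degrees}\label{sec:background}

By passing to names, we regard every problem as a partial multivalued map on $\Baire$. We have $f\leqW g$ if there are computable $H,K$ such that, for every instance $p$ of $f$, $H(p)$ is an instance of $g$ and $K(p,q)\in f(p)$ for all $q\in g(H(p))$. Allowing continuous $H,K$ defines $f\leqc g$. The product $f\times g$ uses $f$ and $g$ in parallel, and $f^n$ is the $n$-fold product. The compositional product $f\star g$ uses first $g$ and then $f$ \cite{bp}.

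We write $\sqsubseteq$ for the prefix order and identify $k$ with $\{0,\ldots,k-1\}$. Continuous maps are given by oracle machines. Such a machine can also be run on finite words, in which case it waits forever if it requests a missing letter. Its output is monotone in its input.

Let $\WKL$ be closed choice on Cantor space, and let $\lim$ be the limit operator on $\Baire$, which is equivalent to the Turing jump.

\begin{fact}[{\cite{bdp}; see also \cite[Section 2]{lp}}]\label{fact:wkl}
We have $\WKL\star\WKL\equivW\WKL\leqW\lim$. If $f:\subseteq\Baire\to\Baire$ is single-valued and $f\leqW\WKL\star g$, then $f\leqW g$. By relativization, the same holds for $\leqc$.
\end{fact}

The next fact is needed only for Theorem \ref{theo:borelcomp}.

\begin{fact}[{Solecki dichotomy \cite{solecki,zapletal,ps}; for this form see \cite{lutz}}]\label{fact:solecki}
If $G:\Baire\to\Baire$ is Borel, then either $\lim\leqc G$, or there is an $a$ such that $G(p)\leqT p\oplus a$ for all $p$.
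\end{fact}

\section{The principles and their combinations}\label{sec:principles}

Closed sets are given by negative information. The problem $\FC{k}$ asks for a point in a non-empty closed subset of $2^\N$ with at most $k$ elements. Equivalently, it asks for a path through an infinite binary tree with at most $k$ nodes per level \cite{lp}. The problem $\XC_n$ asks for a point in a non-empty closed convex subset of $[0,1]^n$. For $p\in k^\N$ we put $\Sort_k(p)=0^{c_0}\cdots(i-1)^{c_{i-1}}i^\omega$, where $i$ is the least letter occurring infinitely often in $p$ and $c_j$ is the number of occurrences of $j$. From \cite{lp}, \cite{kp} and \cite{pt}, respectively, we take the three relations
\begin{equation}\label{eq:known}
\FC{n+1}\leqW\XC_n\leqW\Sort_{n+1}\equivW\Sort^n.
\end{equation}

\begin{definition}
A \emph{scheme} is a finite partial order $N$, whose elements are named \emph{calls}, together with a problem $f_v$ for each call $v$. It is regarded as the following problem.

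An instance consists of codes of continuous maps $\Phi_v$, one for each call. A family of \emph{answers} $(y_v)$, indexed by a downward closed set of calls, is \emph{correct} if each $y_v$ is an $f_v$-solution to the \emph{input} $\Phi_v((y_u)_{u<v})$. It is promised that $\Phi_v$ maps every correct family $(y_u)_{u<v}$ to an instance of $f_v$. A solution is a correct family indexed by all of $N$.
\end{definition}

The disjoint union of two schemes is equivalent to their product. Placing $N'$ entirely above $N$ gives $N'\star N$, by the explicit description of $\star$ in \cite{bp}. So schemes cover all expressions in $\times$ and $\star$. Replacing some $f_v$ by a problem that is $\leqW$-above it gives a scheme that is $\leqW$-above $N$.

\begin{definition}
A \emph{query scheme} is a scheme in which each call is to $\FC{n+1}$, $\XC_n$ or $\Sort_{n+1}$ for some $n\geq1$. This $n$ is the \emph{capacity} of the call. A \emph{sorting scheme} has only calls of the third kind. For a query scheme $M$, let $M^\circ$ be the sorting scheme obtained by deleting all choice calls.
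\end{definition}

Two auxiliary problems will be convenient. Let $e$ be a finite or infinite word whose letters are maps $k\to k$. A \emph{thread} of $e$ is an $x\in k^\N$ with $x(s)=e(s)(x(s+1))$ for all $s<|e|$. We refer to $x(s)$ as its value at \emph{level} $s$. The problem $\Thr_k$ asks for a thread of a given infinite word.

Threads exist by compactness. Two threads of an infinite word that differ at some level differ at all later levels, so there are at most $k$ of them. Conversely, a tree with at most $k$ nodes per level yields such a word, if we number each level by $k$ with repetitions and record the parent maps. Hence $\Thr_k\equivW\FC{k}$.

The problem $\Ext$ receives binary words $w_0\sqsubseteq w_1\sqsubseteq\cdots$ and asks for an $x\in2^\N$ extending all of them. We have $\Ext\leqW\XC_1$. To see this, let $I_w$ be the intervals of the middle-thirds construction and choose $r\in\bigcap_sI_{w_s}$. Then build $x$ by passing from $w$ to $wi$ once $r\notin I_{w(1-i)}$ has been verified. Since boxes are convex, also $\Ext^n\leqW\XC_1^n\leqW\XC_n$.

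Given a query scheme $N$, replace each call to $\FC{k}$ by a call to $\Thr_k$. Replace every other call, of capacity $n$ say, by $n$ incomparable calls to $\Sort$ in the same place. Call the result $N^+$, and let $N^-$ arise from $N^+$ by replacing $\Sort$ with $\Ext$. By \eqref{eq:known},
\begin{equation}\label{eq:sandwich}
N^-\leqW N\leqW N^+,
\end{equation}
and $N\equivW N^+$ if $N$ is a sorting scheme.

\section{The pebble game for query schemes}\label{sec:game}

We use a query scheme as a board, which is initially empty. A \emph{move} puts a pebble on a call $v$ that has fewer pebbles than its capacity. If $v$ is a convex choice or sorting call, the move also \emph{sweeps} away all pebbles on calls $u>v$. A move on a finite choice call sweeps nothing. If the calls are listed in a linear extension of the order, every move increases the vector of pebble counts lexicographically. So the length of a sequence of moves is bounded.

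The game on $(N,M)$ proceeds in rounds. In each round Player 1 makes one move on $N$, and then Player 2 makes one or more moves on $M$. Round $i$ is \emph{intact} on a board as long as none of the pebbles that were on this board at the end of round $i$ has been swept. Player 2 has to end each round so that
\begin{center}
every earlier round that is intact on $M$ is intact on $N$.
\end{center}
She loses if she cannot do so, and she wins once Player 1 has no move left.

Calls to $\Thr_k$ count as finite choice calls of capacity $k-1$. Passing from $N$ to $N^+$, or from $M$ to $M^+$, then does not change the winner.

\begin{theorem}\label{theo:main}
Let $N$ and $M$ be query schemes, at least one of which is a sorting scheme. The following are equivalent:
\begin{enumerate}
\item $N\leqW M$.
\item $N\leqc M$.
\item Player 2 has a winning strategy in the game on $(N,M^\circ)$.
\end{enumerate}
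In particular, it is decidable whether the reduction holds.
\end{theorem}

Before giving the proof, we solve the game in three cases. The first shows that the three hierarchies stay aligned against every arrangement of sorts. When $M$ is an antichain, it gives the separations in \eqref{eq:kp}.

\begin{corollary}\label{cor:chains}
Let $M$ be a scheme of calls to $\Sort$, and let $\ell(M)$ be the number of non-empty chains in $M$. Let $N$ be a query scheme in which no call lies above a convex choice or sorting call. Then $N\leqW M$ iff the capacities in $N$ sum to at most $\ell(M)$. In particular,
\[\FC{n+1}\leqW M\iff\XC_n\leqW M\iff\Sort_{n+1}\leqW M\iff n\leq\ell(M).\]
\end{corollary}
\begin{proof}
Nothing is ever swept on $N$. It thus suffices to show that the longest sequence of moves on $M$ has length $\ell(M)$. If $v$ is played $m(v)$ times, then $m(v)\leq1+\sum_{u<v}m(u)$. Equality holds for all $v$ if we always play a maximal empty call, until the board is full. In that case $m(v)$ is the number of chains with greatest element $v$.
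\end{proof}

\begin{corollary}\label{cor:parallel}
A query scheme is reducible to $\Sort_{k+1}$ iff none of its calls lies above a convex choice or sorting call, and its capacities sum to at most $k$.
\end{corollary}
\begin{proof}
Suppose that $v$ lies above a convex choice or sorting call $u$. Player 1 wins by playing $v$ and then $u$, because Player 2 cannot sweep. If there is no such pair, apply Corollary \ref{cor:chains}.
\end{proof}

\begin{corollary}
For $m,n,r,s\geq1$,
\[\XC_m\star\XC_n\leqW\Sort_{r+1}\star\Sort_{s+1}\iff n\Big\lceil\frac mr\Big\rceil+\Big\lfloor\frac m{r+1}\Big\rfloor\leq s.\]
\end{corollary}
\begin{proof}
Write a position on either board as $(i,j)$, with $i$ pebbles on the lower call and $j$ on the upper call. We call $i$ its \emph{row}. The positions reachable from $(i,j)$ are the lexicographically larger ones. A round that ended in $(i,j)$ is intact at a later position $(i',j')$ iff $j=0$ or $i=i'$.

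Let Player 1 pass through all his positions in order. For $i<n$ and $j\geq1$, the response to $(i,j)$ cannot be the first position of a row, and the response to $(i+1,0)$ must lie in a later row. So each of his rows $i<n$ uses up at least $\lceil m/r\rceil$ rows of Player 2. His last row needs at least $\lceil(m+1)/(r+1)\rceil=\lfloor m/(r+1)\rfloor+1$ further rows. As she has $s+1$ rows, the inequality is necessary.

If it holds, she allots her rows in this way. For $i<n$ she answers $(i,0)$ with the first position allotted to row $i$, and $(i,j)$ with the $j$-th allotted position whose second component is non-zero. To the positions of row $n$ she assigns consecutive positions. If a round is intact on her board, then either Player 1 is still in the same row, or that round ended in some $(i,0)$ on his board. So this strategy wins.
\end{proof}

\section{Building reductions via claims}\label{sec:reductions}

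In this section $L$ is a scheme of calls to $\Sort$ and to problems $\Thr_k$, and an instance $(\Phi_v)$ of $L$ is given. We assume that $\Phi_v$ only writes letters of the alphabet appropriate for $v$.

We write a \emph{claim} on each pebble. On a $\Sort$ call, a claim is a number $t$. It asserts that the input has no $0$ from position $t$ on. On a $\Thr_k$ call, a claim is a triple $(w,a,b)$ with $w\in k^{<\omega}$ and distinct $a,b<k$. It asserts that the answer extends $wa$, and that some thread extends $wb$.

A \emph{successor} of a set $\Gamma$ of claims is a set obtained from it by one move, which adds a claim and deletes the swept ones. A new claim on a thread call must have a longer $w$ than the claims already there.

A \emph{guess} $x$ assigns a sequence $x_v\in k^\N$ to each call $v$ to $\Thr_k$. The \emph{run} of $\Gamma$ and $x$ is the family of finite or infinite words $y_v$ defined along the order as follows. Let $e_v$ be what $\Phi_v$ writes on $(y_u)_{u<v}$.
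\begin{itemize}
\item For a thread call, $y_v=x_v$.
\item For a $\Sort$ call without a claim, $y_v$ consists of the zeros of $e_v$.
\item For a $\Sort$ call with claim $t$, $y_v$ consists of the zeros among the first $t$ letters of $e_v$, followed by $1^\omega$ if $|e_v|\geq t$.
\end{itemize}
The guess is \emph{refuted} at $v$ in each of the following cases:
\begin{itemize}
\item $v$ has a claim $t$, and $e_v(s)=0$ for some $s\geq t$;
\item $v$ is a thread call, and $x_v$ is not a thread of $e_v$;
\item $v$ has a claim $(w,a,b)$, and either $wa\not\sqsubseteq x_v$ or no thread of $e_v$ extends $wb$.
\end{itemize}
Let $A(\Gamma)$ be the set of guesses that are not refuted anywhere. Refutation is semidecidable, so we can compute $A(\Gamma)$ as a closed subset of a computably compact space. In particular, its emptiness is semidecidable. Induction along the order gives
\begin{equation}\label{eq:mono}
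\parbox{0.85\textwidth}{if $\Gamma\subseteq\Gamma'$ and $x\in A(\Gamma')$, then $x\in A(\Gamma)$, and the run of $\Gamma$ and $x$ is componentwise a prefix of the run of $\Gamma'$ and $x$.}
\end{equation}

Suppose that a downward closed set of calls contains all calls with claims, and that a guess on this set is not refuted there. This guess extends to an element of $A(\Gamma)$: go through the other calls along the order, and pick a thread of $e_v$ at each thread call. In particular $A(\emptyset)\neq\emptyset$.

Call $\Gamma$ \emph{terminal} if it can be reached from $\emptyset$ by moves, $A(\Gamma)\neq\emptyset$, and $A(\Gamma')=\emptyset$ for every successor $\Gamma'$.

\begin{lemma}\label{lem:terminal}
Let $\Gamma$ be terminal.
\begin{enumerate}
\item For every $x\in A(\Gamma)$, the run of $\Gamma$ and $x$ is a solution.
\item $A(\Gamma)$ is a singleton.
\end{enumerate}
\end{lemma}
\begin{proof}
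(1) If the $y_v$ are infinite on a downward closed set, then they are correct there, by induction and the promise on instances. Suppose that $v$ is minimal with $y_v$ finite. Then $e_v$ is infinite. So $v$ is a $\Sort$ call without a claim, and $e_v$ has no $0$ from some position $t$ on. Let $\Gamma'$ result from playing the claim $t$ on $v$. All claims of $\Gamma'$ lie in the downward closed set $\{u\mid u\not>v\}$, and $x$ is not refuted there. Hence $A(\Gamma')\neq\emptyset$, a contradiction.

(2) Let $x\neq x'$ lie in $A(\Gamma)$, and let $v$ be a minimal call at which they differ, say a call to $\Thr_k$. Both runs give $v$ the same input, which is infinite by (1). Let $wa\sqsubseteq x_v$ and $wb\sqsubseteq x'_v$ with $a\neq b$. Each of the $m$ claims $(w',a',b')$ on $v$ satisfies $w'a'\sqsubseteq w$. The threads that they assert to exist, together with $x_v$ and $x'_v$, are thus $m+2$ distinct threads. So $m<k-1$, and the claim $(w,a,b)$ can be played. It does not refute $x$, a contradiction.
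\end{proof}

\begin{lemma}\label{lem:enumerate}
Let $M$ be a scheme of calls to $\Sort$, and let Player 2 win the game on $(L,M)$. Given an instance of $L$, one use of $M$ suffices to enumerate the elements of a terminal set of claims.
\end{lemma}
\begin{proof}
Code claims by natural numbers. For a legal sequence $\sigma$ of moves with claims, let $\Gamma_\sigma$ be the resulting set of claims. Let $P(\sigma)$ be the set of occupied calls of $M$ after Player 2 has responded to these moves with a fixed winning strategy. The game is finite, so $P$ is computable. We write $P_v(\sigma)=\{u\in P(\sigma)\mid u<v\}$.

For a proper prefix $\sigma$ of $\sigma'$, consider the calls played by Player 2 between $\sigma$ and $\sigma'$. There is at least one, and the rules give:
\begin{itemize}
\item[(a)] If $v$ is minimal among them, then $v\in P(\sigma')\setminus P(\sigma)$ and $P_v(\sigma)=P_v(\sigma')$.
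\item[(b)] If $v$ is any call with $P_v(\sigma)=P_v(\sigma')$, then no pebble on $v$ is swept between $\sigma$ and $\sigma'$.
\end{itemize}
Here (b) follows by applying (a) to a minimal played call below $v$.

\emph{Approximating a terminal set.} Let $T$ be the tree of all $\sigma$ with $A(\Gamma_\rho)\neq\emptyset$ for every $\rho\sqsubseteq\sigma$. It has bounded height, and we can enumerate its complement. Let $\tau$ be its leftmost leaf. Then $\Gamma_\tau$ is terminal.

Let $\tau_s$ be the leftmost leaf of the finite tree of those legal sequences with entries below $s$ of which no prefix has been removed by stage $s$. Let $\rho_s$ be the longest common prefix of $\tau_s$ and $\tau_{s+1}$. We have $\tau\sqsubseteq\rho_s$ for almost all $s$. Every child of $\tau$ is eventually removed, so $\rho_s=\tau$ infinitely often.

\emph{The instance of $M$.} For a call $v$, let $D_v^s$ be the set of $u<v$ whose answer has a $1$ among its first $s$ letters. The input to $v$ has a $0$ at position $s$ iff
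\[D_v^s\neq D_v^{s+1},\qquad\text{or}\qquad P_v(\rho_s)=D_v^s\ \text{ and }\ v\notin P(\rho_s).\]
We show by induction along the order that this input has finitely many zeros iff $v\in P(\tau)$. By the induction hypothesis, $D_v^s=P_v(\tau)$ for large $s$. If $v\notin P(\tau)$, every large $s$ with $\rho_s=\tau$ contributes a zero. If $v\in P(\tau)$, then by (b) no large $s$ does.

\emph{Using the answers.} Call $s$ \emph{certified} if, for every $v\in P(\rho_s)$, we have $P_v(\rho_s)=D_v^s$ and the input to $v$ has no $0$ from position $s$ on. Given the answers, this is semidecidable, because an answer $0^c1^\omega$ lets us locate all zeros of the input. Every large $s$ with $\rho_s=\tau$ is certified.

Let $s$ be certified. For $v\in P(\rho_s)$ we then have $D_v^t=D_v^s$ for all $t\geq s$. Suppose that there is a least $t>s$ with $\rho_s\not\sqsubseteq\rho_t$. Both $\rho_s$ and $\rho_t$ are prefixes of $\tau_t$, so $\rho_t$ is a proper prefix of $\rho_s$. By (a), some $v\in P(\rho_s)\setminus P(\rho_t)$ satisfies $P_v(\rho_t)=P_v(\rho_s)=D_v^t$. Its input has a $0$ at position $t$, a contradiction. Hence $\rho_s\sqsubseteq\tau$.

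Moreover $P_v(\rho_s)=P_v(\tau)$ for all $v\in P(\rho_s)$. By (b), round $|\rho_s|$ is still intact on $M$ at $\tau$. It is therefore intact on $L$, and so $\Gamma_{\rho_s}\subseteq\Gamma_\tau$. (For empty $\rho_s$ this inclusion is trivial.) Thus $\Gamma_\tau$ is the union of the sets $\Gamma_{\rho_s}$ over the certified $s$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $M$ is a sorting scheme and Player 2 wins the game on $(N,M)$, then $N^+\leqW M$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:enumerate} to $N^+$ and $M^+$ to enumerate a terminal $\Gamma$. Let $\Gamma[s]$ be the part enumerated by stage $s$. By \eqref{eq:mono} we can compute the closed set $A(\Gamma)=\bigcap_sA(\Gamma[s])$. By Lemma \ref{lem:terminal} and compactness, we can compute its only element $x$. By \eqref{eq:mono} again, the runs of $\Gamma[s]$ and $x$ increase to the run of $\Gamma$ and $x$, which is a solution.
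\end{proof}

The same argument moves all choice calls to the end of a scheme.

\begin{proposition}\label{prop:delete}
$M\leqW\WKL\star M^\circ$ for every query scheme $M$.
\end{proposition}
\begin{proof}
Split the sorting calls into calls to $\Sort$, and replace every choice call by $\WKL$. We make $\WKL$ total by ignoring any ball whose removal would leave the set empty. Treat these calls like thread calls on which no claim can be played. A guess $x_v\in2^\N$ is refuted if it lies in a ball removed by $e_v$.

Then \eqref{eq:mono} and Lemmas \ref{lem:terminal}(1) and \ref{lem:enumerate} hold with the same proofs, and Player 2 wins on $(M^\circ)^+$ by copying moves. We conclude as in Proposition \ref{prop:upper}, using $\WKL$ to choose $x\in A(\Gamma)$.
\end{proof}

\section{Convex choice versus sorting}\label{sec:transfer}

The game does not distinguish convex choice from sorting. The reason is that a solution to $\Ext$ can be forced either to sort or to be non-computable.

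\begin{lemma}\label{lem:transfer}
Let $N$ be a query scheme. From any $z,a\in\Baire$ we can compute an instance $I(z,a)$ of $N^-$ with the following property. If $z$ is an instance of $N^+$, and $x\leqT z\oplus a$ is a solution to $I(z,a)$, then a fixed machine computes a solution to $z$ from $(z,a,x)$.
\end{lemma}
\begin{proof}
Compute an infinite binary tree $S$ with no $(z\oplus a)$-computable path, for example the usual tree of $\{0,1\}$-valued diagonally non-computable functions relative to $z\oplus a$. Read $z$ as a family of machines $\Phi_v$.

Along the order we define for each call $v$ its input in $I(z,a)$, and a decoder for its answer $x_v$. Both simulate $\Phi_v$ on the outputs of the decoders of the calls below $v$. The simulation performs one step at each stage, so a stage produces at most one letter. Letters outside the alphabet of $v$ are ignored.

For a thread call, position $s$ of the input holds the letter produced at stage $s$, or the identity map if there is none. The decoder outputs $x_v(s)$ at each stage $s$ that produces a letter.

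For an $\Ext$ call we maintain a word $w$, initially empty, whose successive values form the input. If stage $s$ produces a $0$, we append to $w$ a word of $S$ of length $s$, and the decoder outputs $0$. At any other stage $s$, the decoder inspects the $s$ bits of $x_v$ following position $|w|-1$. If they do not form a word of $S$, it completes its output with $1^\omega$.

All these inputs are valid, even if a simulation stalls. Now let $z$ and $x$ be as in the statement. We show by induction that the decoded answers are correct for $z$. By the induction hypothesis, the simulation at $v$ produces an infinite word. For a thread call, deleting the identity steps turns $x_v$ into a thread of this word.

For an $\Ext$ call, an inspection at stage $s$ cannot fail if a later stage produces a $0$. Indeed, the inspected bits are then a prefix of the next word appended to $w$. So the decoder outputs all the zeros. If there are finitely many, then $x_v=wx'$ for the final $w$. As $x'\leqT z\oplus a$, it is not a path through $S$. Hence some inspection fails, and the decoder outputs $1^\omega$.
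\end{proof}

\begin{corollary}\label{cor:transfer}
If $M$ is a sorting scheme and $N\leqc M$, then $N^+\leqc M$.
\end{corollary}
\begin{proof}
By \eqref{eq:sandwich}, $N^-$ is reducible to $M$ relative to some oracle $a$. All answers of $M$ are eventually constant. So this reduction gives a $(z\oplus a)$-computable solution to $I(z,a)$.
\end{proof}

\section{Proving separations via Baire category}\label{sec:separations}

\begin{proposition}\label{prop:lower}
If $M$ is a scheme of calls to $\Sort$ and $N^+\leqc M$, then Player 2 wins the game on $(N^+,M)$.
\end{proposition}

We turn the moves of Player 1 into a decreasing sequence of closed sets of instances. Player 2 then reads off her moves from the generic behaviour of the reduction on these sets.

\subsection{Conditions}

For a call $v$ of $N^+$, let $\Sigma_v$ be its input alphabet, and let $S_v$ be the set of $\Sort$ calls below it. A \emph{slot} is a pair $(v,\alpha)$, where $\alpha$ is a partial function from $S_v$ to $\N$. Let $Z$ be the compact metrizable space $\prod_{(v,\alpha)}\Sigma_v^\N$.

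Each $z\in Z$ describes an instance of $N^+$, continuously in $z$, as follows. Put $c(u)=n$ if the answer to the $\Sort$ call $u$ is $0^n1^\omega$, and leave $c(u)$ undefined if it is $0^\omega$. The input $e_v$ to $v$ is given by
\[e_v(s)=z_{v,\alpha}(s),\qquad\text{where $\alpha$ is the restriction of $c$ to $\{u\in S_v\mid c(u)\leq s\}$.}\]
This letter depends only on the first $s+1$ letters of the answers below $v$.

A \emph{condition} for a position on $N^+$ has two parts. One is a product $F\subseteq Z$ of non-empty closed sets, all but finitely many of which are full. The other is a function $c$ from the occupied $\Sort$ calls to $\N$. The slot $(v,c|_{S_v})$ and the corresponding factor of $F$ are called \emph{active}. We require:
\begin{itemize}
\item[(C1)] The active factor of a $\Sort$ call is a cylinder if the call is empty, and a singleton if it is occupied.
\item[(C2)] A $\Thr_k$ call $v$ with $m$ pebbles has a \emph{core} $B_v\subseteq k$ of size $m+1$, at a level $\ell_v$ with $\ell_v\geq c(u)$ for all occupied $u\in S_v$. Its active factor consists of those words in some cylinder for which each $b\in B_v$ is the value of a thread at level $\ell_v$.
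\item[(C3)] If $z\in F$ has infinitely many zeros in the active slot of each empty $\Sort$ call, then each occupied $\Sort$ call $v$ has the answer $0^{c(v)}1^\omega$.
\end{itemize}
For $z$ as in (C3), induction along the order shows that each $e_v$ agrees with the active slot from position $\max c|_{S_v}$ on (with $\max\emptyset=0$), and that the empty $\Sort$ calls have the answer $0^\omega$.

Such a $z$ is \emph{typical} if, in addition, every thread of the active slot of each thread call passes through the core. This additional requirement is open, by compactness. It is also dense, because of the following \emph{pruning} operation. Given some threads of a word and a late position $s$, replace the letter at $s$ by a map whose image is the set of their values at level $s$, and continue with identities. Hence the typical points are comeager in $F$.

Intersecting a condition with a basic clopen set that meets it gives a condition again. We call this \emph{shrinking}.

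A \emph{partial solver} $G$ assigns to each $z\in Z$ a family of finite or infinite words, one for each call, such that each letter of $G(z)$ is also written on a neighbourhood of $z$. It \emph{solves} $F$ if $G(z)$ is a solution for comeager many $z\in F$.

\begin{lemma}\label{lem:step}
Let $G$ solve the condition $F$, and let a move on $v$ be legal. There are a typical $z\in F$ for which $y=G(z)$ is a solution, and a condition $F'\subseteq F$ for the new position, with the following properties. Here $c$ and $\ell_u$ refer to $F$, and $e_u$ refers to $z$.
\begin{enumerate}
\item Throughout $F'$, $G$ writes the first $c(u)+1$ letters of $y_u$ for each previously occupied $\Sort$ call $u$, and the first $\ell_u+1$ letters of $y_u$ for each thread call $u$.
\item $G$ does not solve $F'$.
\item Suppose that $v$ is a $\Sort$ call, that $u>v$ is a thread call, and that no previously occupied $\Sort$ call lies between them. Suppose also that two threads of $e_u$ differ at a level $\ell\leq\ell_u$. Then at typical points of $F'$, every correct answer to $u$ differs from $y_u$ at level $\ell$.
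\end{enumerate}
\end{lemma}
\begin{proof}
Choose a typical $z$ at which $G$ gives a solution, and pass to a basic neighbourhood of $z$ in $F$ on which (1) holds. We construct $F'$ inside this neighbourhood. Below, $s$ is a sufficiently large number.

\medskip\noindent\textbf{Case 1:} $v$ is a thread call with $m$ pebbles. The thread $y_v$ passes through the core. Choose threads $x^1,\ldots,x^m$ of $e_v$ through the other elements of the core. The new cylinder for the active slot of $v$ is given by the first $s$ letters of this slot in $z$, followed by a map with
\[0,1\mapsto y_v(s),\qquad i+1\mapsto x^i(s)\quad(1\leq i\leq m).\]
This is possible because the move is legal. The new core is $\{0,\ldots,m+1\}$ at level $s+1$. Nothing else changes, and we get a condition $F'\subseteq F$.

For (2), suppose that $G(z')$ is a solution for a typical $z'\in F'$. By (1), its answer to $v$ has some value $b\in\{0,1\}$ at level $s+1$. This letter is written on a neighbourhood of $z'$. Within that neighbourhood, prune the active slot of $v$ to one thread through each element of the new core other than $b$. Every element of the old core still lies on a thread, so the resulting point is in $F$. At all typical points of $F$ near it, $G$ writes $b$ although no thread passes through $b$ at level $s+1$. This contradicts the assumption that $G$ solves $F$.

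\medskip\noindent\textbf{Case 2:} $v$ is a $\Sort$ call. For each of the finitely many slots $(u,\alpha)$ with $\alpha\subseteq c$, fix the first $s$ letters to be those in $z$. Continue the active slot of $v$ with $1^\omega$. Let $n$ be the number of zeros among the first $s$ letters of $e_v$. Obtain $c'$ from $c$ by deleting the calls above $v$ and putting $c'(v)=n$.

Since $z$ is typical, $n$ tends to infinity with $s$. We may thus assume that $n$ exceeds all values of $c$ and all levels $\ell_u$, and that no slot $(u,\alpha)$ with $\alpha(v)=n$ has been restricted so far. In particular, the new active slots of the calls $u>v$ are unrestricted.

For each thread call $u>v$, choose a thread $x$ of $e_u$ that differs from $y_u$ as early as possible, with $x=y_u$ if there is no other thread. Restrict the new active slot of $u$ to a cylinder whose letter at position $n$ is the constant map with value $x(n)$. The new core is $\{x(n)\}$ at level $n$.

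This defines $F'$, and (C1) and (C2) hold. For (C3), take a point of $F'$ satisfying its hypothesis, and argue by induction over the $\Sort$ calls $u\not>v$. The $\Sort$ answers below $u$ are the same as at $z$. So the input to $u$ agrees with $e_u$ before position $s$, and with the active slot from there on. It therefore has $n$ zeros if $u=v$, equals $e_u$ if $u$ was already occupied, and has infinitely many zeros otherwise.

For (2), a solution at a typical point of $F'$ has a $1$ in its answer to $v$. If $G$ wrote this letter, it would also do so at all nearby typical points of $F$, where the answer is $0^\omega$.

For (3), the function $c'|_{S_u}$ is $c|_{S_u}$ extended by $v\mapsto n$. At a typical point of $F'$, the input to $u$ thus agrees with $e_u$ before position $n\leq s$, and its letter at position $n$ is the constant map with value $x(n)$. So all its threads agree with $x$ up to level $n$. By the choice of $x$ we have $x(\ell)\neq y_u(\ell)$.
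\end{proof}

\subsection{The strategy of Player 2}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $H,K$ witness the reduction on the instances described by $Z$. Player 2 writes claims on her pebbles, as in Section \ref{sec:reductions} with $L=M$. As $M$ has no thread calls, there is only the empty guess. Say that $\Gamma$ \emph{holds} at $z$ if $A(\Gamma)\neq\emptyset$ for the instance $H(z)$. This is a closed property of $z$. Let $G_\Gamma(z)$ be what $K$ writes when given $z$ and the run of $\Gamma$ on $H(z)$. Then $G_\Gamma$ is a partial solver.

Suppose that $\Gamma$ holds throughout a condition $F$. If some successor of $\Gamma$ holds on a non-empty relatively open subset of $F$, Player 2 makes the corresponding move and shrinks $F$ into that subset. She repeats this for as long as she can, which is finitely often. We call this procedure \emph{settling}. At its end, each of the countably many successors holds only on a nowhere dense subset of $F$. So $\Gamma$ is terminal at comeager many points of $F$, and $G_\Gamma$ solves $F$ by Lemma \ref{lem:terminal}.

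Player 2 starts with $\Gamma=\emptyset$ and a condition for the empty position. For the latter, let the active slot of each thread call begin with the constant map $0$, with core $\{0\}$ at level $0$. She settles and obtains $F_0,\Gamma_0$. Any moves made here are counted as part of her first round.

Write $G_j=G_{\Gamma_j}$. In round $j\geq1$ she applies Lemma \ref{lem:step} to $F_{j-1}$, $G_{j-1}$ and the move of Player 1. She then settles, starting from $F'$ and $\Gamma_{j-1}$, and obtains $F_j,\Gamma_j$. By Lemma \ref{lem:step}(2), she makes at least one move.

Suppose that she first violates the rule on intact rounds in round $j$. So some round $i<j$ is still intact on $M$ at the end of round $j$, but the move $v$ of Player 1 in round $j$ sweeps a pebble that was present at the end of round $i$. Let $u$ be a minimal call carrying such a pebble. By \eqref{eq:mono},
\begin{equation}\label{eq:extend}
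G_i(z')\sqsubseteq G_l(z')\qquad\text{for } i\leq l\leq j\text{ and }z'\in F_l.
\end{equation}

If $u$ is a $\Sort$ call, then by Lemma \ref{lem:step}(1) the solver $G_i$ writes a $1$ in its answer to $u$ throughout $F_{i+1}$. By \eqref{eq:extend}, so does $G_j$ throughout $F_j$. But $u$ is now empty, so its answer at typical points is $0^\omega$. This is a contradiction.

Now let $u$ be a thread call. Before the move, no occupied $\Sort$ call lies between $v$ and $u$. Indeed, its pebble cannot have been placed after round $i$, since that would have swept $u$. Nor can it be older, by the minimality of $u$.

Let $\ell$ be the level of the core of $u$ in $F_i$, and let $z,y$ be given by Lemma \ref{lem:step} in round $j$. From the end of round $i$ to the start of round $j$, the active slot of $u$ has not changed and its level has not decreased. The core in $F_i$ has at least two elements, and $z\in F_i$. So two threads of $e_u$ differ at level $\ell$.

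By Lemma \ref{lem:step}(1), the answer of $G_i$ to $u$ has a constant value at level $\ell$ throughout $F_{i+1}$. This value is $y_u(\ell)$. For $i=j-1$ this is part of that statement, and for $i<j-1$ it follows from $z\in F_{j-1}\subseteq F_{i+1}$ and \eqref{eq:extend}. By \eqref{eq:extend} again, $G_j$ writes $y_u(\ell)$ at level $\ell$ throughout $F_j$. Lemma \ref{lem:step}(3) now shows that $G_j$ does not solve $F_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Clearly (1) implies (2). Assume (2). If $M$ is a sorting scheme, then $M=M^\circ$. Otherwise $N$ is single-valued, and Proposition \ref{prop:delete} and Fact \ref{fact:wkl} apply. In both cases $N\leqc M^\circ$. Corollary \ref{cor:transfer} gives $N^+\leqc(M^\circ)^+$, and Proposition \ref{prop:lower} gives (3). Finally, (3) implies $N\leqW N^+\leqW M^\circ\leqW M$ by Proposition \ref{prop:upper}.
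\end{proof}

\section{Sorting as a least upper bound}\label{sec:least}

In this section a \emph{function} is a single-valued map $g:\subseteq\Baire\to\Baire$. It is \emph{Borel}, respectively of \emph{Baire class one}, if preimages of open sets are Borel, respectively $F_\sigma$, in its domain. The functions $\Sort_k$ are of Baire class one.

\subsection{Convex choice and finite choice}

\begin{theorem}\label{theo:least}
For a Borel function $g$ and $n\geq1$, the following are equivalent:
\begin{enumerate}
\item $\Sort_{n+1}\leqc g$.
\item $\XC_n\leqc g$.
\item $(\FC{2})^n\leqc g$.
\end{enumerate}
If $g$ is of Baire class one, they are also equivalent to
\begin{enumerate}
\item[4.] $\FC{n+1}\leqc g$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:known} and $\XC_1^n\leqW\XC_n$, (1) implies (2), and (2) implies (3) and (4). Each of (3) and (4) gives a function $G\leqc g$, of the same class as $g$, that selects a solution for every instance. We show that $\Sort_{n+1}\leqc G$.

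Given $p\in(n+1)^\N$, we build an instance $z$ with the help of \emph{markers} numbered $1,\ldots,n$. First we place these markers in order. On reading a letter $i$ of $p$, we cancel the markers $n,\ldots,i+1$, attend to marker $i$ if $i\geq1$, and place new markers $i+1,\ldots,n$. The three operations are specified below. All their choices are fixed in advance for each finite history, so $z$ depends continuously on $p$.

Let $i^*$ be the least letter occurring infinitely often in $p$. There is one permanent marker for each of the numbers $1,\ldots,i^*$, and there are no others. It suffices to enumerate, from $p$ and $G(z)$, a set of permanent markers which includes the one numbered $i^*$ if $i^*\geq1$. Indeed, we can then sort $p$ by copying the occurrences of a current letter $m$, initially $0$. When a marker numbered $m'>m$ is enumerated, we know that no letter below $m'$ occurs after its placement. We output the remaining such letters in order, and make $m'$ the current letter.

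\medskip\noindent\textbf{(3)$\Rightarrow$(1).} We use $(\Thr_2)^n$, whose instances are infinite words of $n$-tuples of maps $2\to2$. Let $\Sigma_m$ be the set of tuples whose first $m$ components are the identity, and let $\sigma$ be the part of $z$ built so far.

To \emph{place} marker $m$, put $\ell=|\sigma|$. By the Baire property, we can extend $\sigma$ by letters from $\Sigma_m$ so that $G(\cdot)_m(\ell)$ takes a constant value $b$ on a comeager subset of $\sigma\Sigma_m^\N$. Fix a sequence of dense open subsets of $\sigma\Sigma_m^\N$ on whose intersection it takes this value.

To \emph{attend} to the marker, properly extend $\sigma$ by letters from $\Sigma_m$ so that $\sigma\Sigma_m^\N$ lies in the next of these open sets. To \emph{cancel} it, append the tuple whose $m$-th component is the constant map $1-b$ and whose other components are the identity.

While the marker is in place, all appended letters lie in $\Sigma_m$. So if it is cancelled, every thread of the $m$-th component has the value $1-b$ at level $\ell$. If it is the permanent marker numbered $i^*$, it is attended to infinitely often, and so $G(z)_m(\ell)=b$. We thus enumerate the markers with $G(z)_m(\ell)=b$.

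\medskip\noindent\textbf{(4)$\Rightarrow$(1).} We build a binary tree with at most $n+1$ nodes per level. Put $w_0=\varepsilon$. Marker $m$ is a pair of sibling nodes $w_m,w'_m$ extending $w_{m-1}$. While it is in place, the last level built contains extensions of each of $w'_1,\ldots,w'_m,w_m$.

Let $F_m$ be the closed set of instances that extend the finite tree built by the end of its placement, and have paths through these $m+1$ nodes. Let $F_0$ be the set of all instances. We ensure that $G$ selects a path through $w_m$ throughout $F_m$.

To \emph{place} marker $m+1$, add a level with one extension of each of $w'_1,\ldots,w'_m$ and two siblings extending $w_m$. These are $m+2\leq n+1$ nodes. The instances that extend this tree and have paths through all of them form a non-empty closed subset of $F_m$. This subset is covered by two $F_\sigma$ sets, according to the sibling selected by $G$. By the Baire category theorem, one of the two has interior in it. Extend the tree into this interior, and let $w_{m+1}$ be the selected sibling and $w'_{m+1}$ the other one.

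To \emph{attend} to marker $m$, add a level with one extension of each of $w'_1,\ldots,w'_m,w_m$. To \emph{cancel} it, do the same but omit $w_m$. This preserves the requirement for the earlier markers, since $w_{m-1}\sqsubseteq w'_m$.

If the marker is permanent, then $z\in F_m$, and so $w_m\sqsubseteq G(z)$. If it is cancelled, no path extends $w_m$. We thus enumerate the markers with $w_m\sqsubseteq G(z)$.
\end{proof}

\subsection{Convex choice and compositions}

For compositions of convex choice there is exactly one alternative to sorting.

\begin{theorem}\label{theo:borelcomp}
Let $N$ be a scheme of convex choice calls, and let $g$ be a Borel function. Then $N\leqc g$ iff $N^+\leqc g$ or $\lim\leqc g$.
\end{theorem}
\begin{proof}
We have $N\leqW N^+$. Making the calls one after another gives $N\leqW\WKL\leqW\lim$, by Fact \ref{fact:wkl}.

Conversely, suppose that $N\leqc g$ and $\lim\nleqc g$. Let $G(z,a)$ be the solution to the instance $I(z,a)$ of Lemma \ref{lem:transfer} that is produced by a fixed reduction $N^-\leqc g$. Then $G$ is a total Borel function with $G\leqc g$. By Fact \ref{fact:solecki}, there is an $a_0$ with $G(z,a)\leqT z\oplus a\oplus a_0$ for all $z,a$. Lemma \ref{lem:transfer} with $a=a_0$ gives $N^+\leqc G$.
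\end{proof}

\begin{corollary}
A function $g$ of Baire class one satisfies $\XC_1\star\XC_1\leqc g$ iff $\lim\leqc g$.
\end{corollary}
\begin{proof}
The problem $\Sort\star\Sort$ decides whether a binary sequence has infinitely many zeros (compare \cite{dghpp}): sort it, exchange $0$ and $1$, sort again, and read the first letter. The set of these sequences is not $F_\sigma$, so $\Sort\star\Sort\nleqc g$.
\end{proof}

\subsection{The hypotheses are needed}

Beyond Baire class one, the threshold $n+1$ for finite choice becomes exponential.

\begin{theorem}
Let $k,n\geq1$. Every Borel function $g$ with $\FC{k}\leqc g$ satisfies $\Sort_{n+1}\leqc g$ if and only if $k\geq2^n$.
\end{theorem}
\begin{proof}
If $k\geq2^n$, then $(\FC{2})^n\leqW\FC{k}$ and Theorem \ref{theo:least} applies.

For the converse, let $g$ map a tree with at most $k$ nodes per level to the path with the shortest isolating prefix, taking the leftmost one in case of a tie. This is a Borel function solving $\FC{k}$. Suppose that $H,K$ witness $\Sort_{n+1}\leqc g$. Let $A(p)$ be the set of paths through $H(p)$, and let $x(p)=g(H(p))$.

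For $j\leq n$ we find a set $F_j=\sigma_j\{j,\ldots,n\}^\N$, and $2^j$ words of a common length $\ell_j$, such that each of these words has an extension in $A(p)$ for all $p\in F_j$. The case $j=n$ gives $k\geq2^n$. For $j=0$ we take empty words.

Let $j<n$. By extending $\sigma_j$ within $F_j$, we may assume that each of the finitely many sets $E_w=\{p\in F_j\mid w\sqsubseteq x(p)\}$ with $|w|=\ell_j$ is empty or dense in $F_j$. Let $F'=\sigma_j\{j+1,\ldots,n\}^\N$. Take $p\in F'$, and let $w$ be the word with $p\in E_w$.

Suppose that $w$ isolates $x(p)$ in $A(p)$. By density, there are $p_i\in E_w$ converging to $p$, each having a letter $j$ after $\sigma_j$. Every accumulation point of the $x(p_i)$ lies in $A(p)$ and extends $w$, so $x(p_i)\to x(p)$. By continuity of $K$, we get $\Sort_{n+1}(p_i)\to\Sort_{n+1}(p)$. But every $\Sort_{n+1}(p_i)$ has the letter $j$ at the first position where $\Sort_{n+1}(p)$ has a larger letter. This is a contradiction.

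By the definition of $g$, no element of $A(p)$ is therefore isolated at length $\ell_j$. So for every $p\in F'$, each of our $2^j$ words has two extensions in $A(p)$. For a set $W$ of $2^{j+1}$ words of equal length, the set of those $p\in F'$ for which all words of $W$ have extensions in $A(p)$ is closed. These countably many sets cover $F'$. One of them has interior in $F'$, and this gives $F_{j+1}$.
\end{proof}

Finally, Theorem \ref{theo:least} fails both for computable reductions and for arbitrary functions. Recall that $\XC_n\leqW\WKL$ for all $n$. The first part below is the known argument that sorting is not low, compare \cite{bhk,dghpp}.

\begin{proposition}\hfill
\begin{enumerate}
\item There is a function $g$ of Baire class one with $\WKL\leqW g$ and $\Sort\nleqW g$.
\item There is a function $g$ with $\WKL\leqW g$ and $\Sort_3\nleqc g$.
\end{enumerate}
\end{proposition}
\begin{proof}
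(1) The uniform low basis theorem \cite{bdp} gives a function $g$ solving $\WKL$ such that the jump of $g(q)$ is limit computable from $q$. If $\Sort\leqW g$, then $\emptyset'$ could decide from an index of a computable $p$ whether $\Sort(p)=0^\omega$. This property is $\Pi^0_2$-complete.

(2) We define a function $g$ solving $\WKL$ by a transfinite recursion of length continuum. Each step defeats one pair $H,K$ of oracle machines such that $H$ maps $3^\N$ to instances. Let $P=\{1,2\}^\N$.

If $H[P]$ is countable, then $H$ is constant on a cylinder of $P$. As $\Sort_3$ is discontinuous there, the pair fails for every $g$. Next, suppose that for some $p\in P$ the output $K(p,y)$ begins with a non-zero letter for all solutions $y$ to $H(p)$. By compactness the same holds for all $p'$ near $p$. Some of these contain a $0$, so again the pair fails for every $g$.

In the remaining case, the compact set $H[P]$ has size continuum. Choose $p\in P$ for which $g(H(p))$ is not yet defined. Let this value be a solution $y$ for which $K(p,y)$ does not begin with a non-zero letter. After the recursion, choose arbitrary solutions for all other instances.
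\end{proof}

\begin{thebibliography}{99}
\bibitem{bdp} V.~Brattka, M.~de Brecht and A.~Pauly. Closed choice and a uniform low basis theorem. \emph{Annals of Pure and Applied Logic} 163, 2012. arXiv:1002.2800.
\bibitem{bg} V.~Brattka and G.~Gherardi. Effective choice and boundedness principles in computable analysis. \emph{Bulletin of Symbolic Logic} 17, 2011. arXiv:0905.4685.
\bibitem{survey} V.~Brattka, G.~Gherardi and A.~Pauly. Weihrauch complexity in computable analysis. In \emph{Handbook of Computability and Complexity in Analysis}, Springer, 2021. arXiv:1707.03202.
\bibitem{bhk} V.~Brattka, R.~H\"olzl and R.~Kuyper. Monte Carlo computability. In \emph{STACS 2017}, LIPIcs, 17:1--17:14.
\bibitem{bp} V.~Brattka and A.~Pauly. On the algebraic structure of Weihrauch degrees. \emph{Logical Methods in Computer Science} 14(4), 2018. arXiv:1604.08348.
\bibitem{dghpp} D.~Dzhafarov, J.~L.~Goh, D.~Hirschfeldt, L.~Patey and A.~Pauly. Ramsey's theorem and products in the Weihrauch degrees. arXiv:1804.10968.
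\bibitem{kp} T.~Kihara and A.~Pauly. Convex choice, finite choice and sorting. arXiv:1905.03190, 2019.
\bibitem{lp} S.~Le Roux and A.~Pauly. Finite choice, convex choice and finding roots. \emph{Logical Methods in Computer Science} 11(4:6), 2015.
\bibitem{lutz} P.~Lutz. The Solecki dichotomy and the Posner--Robinson theorem are almost equivalent. arXiv:2301.07259.
\bibitem{np} E.~Neumann and A.~Pauly. A topological view on algebraic computation models. \emph{Journal of Complexity} 44, 1--22, 2018.
\bibitem{pt} A.~Pauly and H.~Tsuiki. Computable dyadic subbases and $\mathbf{T}^\omega$-representations of compact sets. arXiv:1604.00258.
\bibitem{ps} J.~Pawlikowski and M.~Sabok. Decomposing Borel functions and structure at finite levels of the Baire hierarchy. \emph{Annals of Pure and Applied Logic} 163, 2012.
\bibitem{pradic} C.~Pradic. The equational theory of the Weihrauch lattice with (iterated) composition. arXiv:2408.14999.
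\bibitem{solecki} S.~Solecki. Decomposing Borel sets and functions and the structure of Baire class 1 functions. \emph{Journal of the American Mathematical Society} 11, 1998.
\bibitem{zapletal} J.~Zapletal. Descriptive set theory and definable forcing. \emph{Memoirs of the American Mathematical Society} 167, 2004.
\end{thebibliography}

\end{document}
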